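\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hdr}{H^1_{dR}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ex}{ex}

\title{Bounded primitives and $p$-adic heights on abelian varieties
with semistable ordinary reduction}
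\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}
\medskip

We give a short proof of the theorem of Iovita and Werner that the Mazur-Tate
height and the unit root height agree in the case of semistable ordinary
reduction. Coleman's theorem for good reduction, on which their proof rests, is
not used and follows as a special case.

\section*{Introduction}

The purpose of this note is to give a direct proof that two $p$-adic height
pairings on an abelian variety $A$ with semistable ordinary reduction are equal.

At a place over $p$, a local $p$-adic height involves a choice, and in the
ordinary case there are several natural ways to make it. Mazur and Tate
\cite{MT1} use the unique trivialization $\ts$ of the Poincar\'e biextension
over the formal groups of $A$ and its dual. Zarhin \cite{Za} attaches a pairing
to every complement of the invariant differentials in $\hdr(A)$, and one can
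take for this complement the unit root subspace $W$ of Frobenius.

Coleman \cite{Co} showed that these two pairings agree when the reduction is
good. Iovita and Werner extended this to semistable reduction in \cite{IW},
Theorem 3.6. Theirs is the only proof in this generality known to us; see the
introduction of \cite{BKM} for a recent survey of comparison results. It is a
reduction to Coleman's theorem for the abelian quotient $B$ of the Raynaud
extension. This requires comparing $A$ and $B$ three times: for the Mazur-Tate
heights (using \cite{We}), for the unit root splittings, and for rigid analytic
line bundles with connection.

We replace Coleman's theorem and the three comparisons by one criterion. Let
$N\subset\hdr(A)$ be the space of classes whose primitives on the formal group
of $A$ are power series with bounded coefficients. In section 2 we show that
$W=N$. The reason is that a lift of Frobenius contracts $1$-forms, whereas the
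logarithms of the formal group are unbounded. In section 3 we show that the
Mazur-Tate height comes from a complement contained in $N$. Here the bounded
primitives are simply the derivatives of $\ts$ in the direction of the dual
variety. Apart from standard facts, the proof uses only the constructions which
occur in the statement. These are recalled in section 1. In particular,
uniformization appears only because Frobenius is defined through it.

The ingredients have a history. For good reduction, the description of the unit
root part by formal expansions goes back to Katz \cite{Ka}, and the contraction
argument is in the tradition of Dwork. For semistable reduction, Iovita
\cite{Io} gave a closely related description of the unit root splitting by a
formal completion of the universal vectorial extension. So we do not claim the
equality $W=N$ as a new idea, although we prove it in full. That an integral
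sigma function singles out the unit root subspace is known for elliptic curves
from \cite{MT2} and work of Katz, and for good reduction in genus two from work
of Blakestad and Bianchi, see \cite{Bi}, 1.1 and Proposition 3.8. The passage
from a splitting of the biextension to a section of the universal vectorial
extension, and then to its tangent map, is taken from \cite{Co} and \cite{IW}.
What we add is to perform this passage over the ring of integers, including over
its dual numbers, where the criterion can be read off.

\section{Local $p$-adic height pairings}

This section contains the definitions of the two pairings and of the unit root
subspace.

Let $K$ be a finite extension of $\Q_p$, with ring of integers $R$, uniformizer
$\varpi$ and residue field $k$ of order $q$. Let $A$ be an abelian variety of
dimension $g$ over $K$ and $A'$ its dual. We write $\cA$, $\cA'$ for the N\'eron
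models, $\cA^0$ for the identity component of $\cA$, and
\[ \cA^f=\Spf R[[x]],\qquad \cA'^f=\Spf R[[y]] \]
for the formal groups. Here $x=(x_1,\dots,x_g)$ and $y=(y_1,\dots,y_g)$ vanish
on the zero sections. Throughout, $A$ has {\em semistable ordinary reduction}:
the special fibre of $\cA^0$ is an extension of an ordinary abelian variety by a
torus. Equivalently, over $\overline{k}$ the formal group $\cA^f$ becomes a
power of the formal multiplicative group (\cite{MT1}, 1.1).

\medskip\noindent{\em The Mazur-Tate pairing.}
Let $P$ be the Poincar\'e biextension of $A$ and $A'$ by $\Gm$. Its first group
law makes the restriction $P_b$ to $A\times\{b\}$ an extension of $A$ by $\Gm$.
The second identifies $P_{b+b'}$ with the Baer sum of $P_b$ and $P_{b'}$.

Let $\rho$ be a homomorphism from $K^\times$ to a $\Q$-vector space $Y$. A
{\em $\rho$-splitting} is a map $\sigma:P(K)\to Y$ which is additive for both
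laws and satisfies $\sigma(\alpha w)=\rho(\alpha)+\sigma(w)$ for
$\alpha\in K^\times$. It defines the local height pairing
\[ \Big(D,\sum n_ia_i\Big)\longmapsto \sum n_i\,\sigma(s_D(a_i)). \]
Here $D$ is a divisor algebraically equivalent to zero, $s_D$ is a rational
section of $P_{[D]}$ with divisor $D$, and $\sum n_ia_i$ is a cycle of degree
zero made of $K$-points outside the support of $D$.

The biextension $P$ extends canonically to a biextension $\cP$ of $\cA^0$ and
$\cA'$ (\cite{SGA}, VIII, 7.1). Let $\cP^f$ be the completion of $\cP$ along its
fibre over the closed point $(0,0)$, and $\Gm^\wedge$ the $p$-adic completion of
$\Gm$. By \cite{MT1}, 5.11, there is a unique morphism of formal $R$-schemes
\[ \ts:\cP^f\lra\Gm^\wedge \]
which is $\Gm^\wedge$-equivariant and multiplicative for both laws. By
\cite{MT1}, 1.9, exactly one $\rho$-splitting $\sigma_\rho$ equals
$\rho\circ\ts$ on $\cP^f(R)$. Its pairing is the {\em Mazur-Tate pairing}.

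\medskip\noindent{\em The pairing of a splitting of the Hodge filtration.}
A {\em rigidification} of an extension $E$ by $\Gm$ is a splitting of its
sequence of Lie algebras. We view it as an invariant differential $\xi$ on $E$
which restricts to $dz/z$ on $\Gm$. The universal vectorial extension $I'$ of
$A'$ classifies the rigidified extensions $(E,\xi)$ of $A$ by $\Gm$. There is an
isomorphism $\Lie I'\simeq\hdr(A)$ under which
\[ 0\lra\Inv(A)\lra\Lie I'\lra\Lie A'\lra0 \]
becomes the Hodge filtration, where $\Inv(A)$ is the space of invariant
differentials (\cite{MM}, chapter I, \S\S\,2--4).

We need the recipe for this isomorphism. An element $c\in\Lie I'$ is a pair
$(E,\xi)$ over $K[\epsilon]$, $\epsilon^2=0$, which is trivial modulo
$\epsilon$. Let $\overline{s}$ be the homomorphic section of $E$ modulo
$\epsilon$. Lift it to sections $s_i$ of $E$ over the members $U_i[\epsilon]$ of
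an affine open covering, and write $s_i^*\xi=\epsilon\omega_i$ and
$s_i=(1+\epsilon f_{ij})s_j$. Then $c$ corresponds to the class of the
\v{C}ech-de Rham cocycle $(\omega_i,f_{ij})$. In particular, if $s$ lifts
$\overline{s}$ over an affine open $U\subset A$, then
\begin{equation}\label{recipe}
 s^*\xi=\epsilon\,\omega,\quad
 \mbox{where $\omega$ is a closed form representing $c|_U$.}
\end{equation}
Sign conventions will play no role.

Let $\rho:K^\times\to\Q_p$ be continuous and ramified, i.e.\ nonzero on
$R^\times$. Then $\rho=\delta\circ\lambda$ for a branch $\lambda:K^\times\to K$
of the logarithm and a $\Q_p$-linear map $\delta:K\to\Q_p$ (\cite{Za}, p.~319).
Let $r:\Lie A'\to\hdr(A)$ be a splitting of the Hodge filtration. In what
follows, ``analytic'' means locally given by convergent power series over $K$.
Zarhin's construction (\cite{Za}, 3.1.3 and 3.1.7) has two steps.

\begin{itemize}
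\item[a)] There is a unique analytic homomorphism $\eta_r:A'(K)\to I'(K)$ which
is a section of the projection and has tangent map $r$.
\item[b)] For $b\in A'(K)$ there is a unique analytic homomorphism $P_b(K)\to K$
which extends $\lambda$ and whose differential is the rigidification given by
$\eta_r(b)$. Together these maps form a $\lambda$-splitting $\gamma_r$.
\end{itemize}
The {\em pairing defined by $r$} is the one belonging to the $\rho$-splitting
$\delta\circ\gamma_r$.

\medskip\noindent{\em The unit root subspace.}
Suppose first that the torus in the reduction is split. Let
$0\to\cT\to\cG\to\cB\to0$ be the Raynaud extension over $R$, with generic fibres
$T$, $G$, $B$. Thus $\cT$ is a split torus and $\cB$ is an abelian scheme with
ordinary reduction. The uniformization $\pi:G^{an}\to A^{an}$ extends an
isomorphism between the $p$-adic completions of $\cG$ and $\cA^0$, and its
kernel $\Gamma$ is a lattice of rank $\dim T$ (\cite{BL}, section 1). There are
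exact sequences
\[ 0\lra\Hom(\Gamma,K)\lra\hdr(A)\stackrel{\pi^*}{\lra}\hdr(G)\lra0, \]
\[ 0\lra\hdr(B)\lra\hdr(G)\lra\hdr(T)\lra0. \]
As in \cite{IW}, we use the $K$-linear Frobenius defined in \cite{CI}, chapter
I, \S\,2. Restriction identifies $\hdr(G)$ with the Monsky-Washnitzer cohomology
of $\cG_k$, and $\varphi_G$ is the action of the $q$-power Frobenius on the
latter. It induces the crystalline Frobenius on $\hdr(B)$ and multiplication by
$q$ on $\hdr(T)$. One puts $\varphi_A=\mathrm{id}\oplus\varphi_G$ with respect
to a certain splitting of the first sequence, whose choice will not matter.

Concretely, let $\Spec C\subset\cG$ be an affine open meeting the special fibre,
and $C^\dagger$ the weak completion of $C$. There is an $R$-algebra endomorphism
$\phi$ of $C^\dagger$ with $\phi(f)\equiv f^q \bmod\varpi$, and $\phi^*$ induces
Frobenius on the cohomology of
$C^\dagger\otimes_C\Omega^\bullet_{C/R}\otimes_RK$ (\cite{vdP}, 2.4).
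Restriction to an open subset commutes with Frobenius. Hence for $c\in\hdr(A)$
we have in this cohomology:
\begin{equation}\label{frob}
 \mbox{if $\omega$ represents $\pi^*c$, then $\phi^*\omega$ represents
 $\pi^*\varphi_A(c)$.}
\end{equation}

The {\em unit root subspace} $W\subset\hdr(A)$ is the largest $\varphi_A$-stable
subspace on which all eigenvalues of $\varphi_A$ are $p$-adic units. Since
$\cB_k$ is ordinary, the two sequences give
\[ \dim W=\dim T+\dim B=g. \]
If the torus is not split, choose a finite unramified extension $L/K$ which
splits it. Then $W$ consists of the classes in $\hdr(A)$ which lie in the unit
root subspace of $\hdr(A_L)$.

The {\em unit root splitting} $r_A$ is the splitting of the Hodge filtration
with image $W$. Its existence will also follow from our proof.

\section{The unit root subspace of $\hdr(A)$}

Put $\Lambda=R[[x]]\otimes_RK$, the ring of power series with bounded
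coefficients, and $\Omega=\bigoplus_iR[[x]]\,dx_i$. Given $c\in\hdr(A)$, choose
an affine open $\cU\subset\cA^0$ containing the zero section, represent $c$ on
$\cU_K$ by a closed form, and expand this form by means of
$\cO(\cU)\to R[[x]]$. Modulo $d\Lambda$, the result does not change if we change
the form or shrink $\cU$. So we obtain a linear map
\[ \ex:\hdr(A)\lra(\Omega\otimes_RK)/d\Lambda,
   \qquad\mbox{and we put}\quad N=\ker(\ex). \]

The map $\cO(\cU)\to R[[x]]$ factors through the $p$-adic completion of
$\cO(\cU)$. Therefore $\ex(c)$ can also be computed from the restriction of $c$
to the affinoid generic fibre of any affine neighbourhood of the origin in the
$p$-adic completion of $\cA^0$. In the split case $\pi$ identifies this
completion with that of $\cG$. Hence $\ex(c)$ is also the expansion of $\pi^*c$
at the origin of $\cG$.

\begin{lemma}\label{unbounded}
We have $N\cap\Inv(A)=0$. In particular, $\dim N\le g$.
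\end{lemma}

\begin{pf}
Suppose that a nonzero invariant differential $\omega$ has expansion $d\ell$
with $\ell\in\Lambda$. We may assume that $\ell(0)=0$ and, after scaling, that
$\ell$ lies in $R[[x]]$ and is nonzero modulo $\varpi$. From
$[p]^*\omega=p\omega$ we get
\[ [p]^*\ell=p\ell\equiv0 \mod\varpi. \]
By ordinarity, $[p]$ is given over $\overline{k}$ by $u_i\mapsto u_i^p$ in
suitable coordinates $u_1,\dots,u_g$. So $[p]^*$ is injective on $k[[x]]$, a
contradiction.
\end{pf}

\begin{proposition}\label{WN}
We have $W=N$.
\end{proposition}

\begin{pf}
Whether a primitive has bounded coefficients can be tested after a finite
unramified extension of $K$. So we may assume that the torus is split. Then
$\dim W=g$, and by Lemma \ref{unbounded} it is enough to show $W\subset N$.

The eigenvalues of $\varphi_A$ on $W$ are units, so the polynomial
\[ Q(X)=\det\big(1-X\varphi_A^{-1}\,\big|\,W\big) \]
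lies in $1+XR[X]$. By Cayley-Hamilton, $Q(\varphi_A)$ kills $W$. Take $c\in W$
and an affine open $\Spec C\subset\cG$ containing the zero section. Represent
$\pi^*c$ on its generic fibre by a closed form $\omega$. By (\ref{frob}),
\[ Q(\phi^*)\,\omega=dh\qquad\mbox{for some }h\in C^\dagger\otimes_RK. \]

We now expand at the origin. The ring $R[[x]]$ is the completion of $C^\dagger$
at the maximal ideal of the origin of $\cG_k$. This ideal is preserved by
$\phi$, so $\phi$ extends to a continuous endomorphism of $R[[x]]$, with
$\phi(x_i)\equiv x_i^q \bmod\varpi$. Thus $d\phi(x_i)\in\varpi\Omega$, that is,
$\phi^*\Omega\subset\varpi\Omega$. Write $Q(\phi^*)=1-\psi$. The operator $\psi$
is an $R$-linear combination of positive powers of $\phi^*$. It acts on $R[[x]]$
and on $\Omega$, commutes with $d$, and maps $\Omega$ into $\varpi\Omega$.

After multiplying $c$, $\omega$ and $h$ by a power of $p$, we have
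$\omega\in\Omega$ and $h\in R[[x]]$. Iterating $\omega=dh+\psi\omega$ gives, for
every $n\ge1$,
\[ \omega=d\,(h+\psi h+\dots+\psi^{n-1}h)+\psi^n\omega
   \ \in\ dR[[x]]+\varpi^n\Omega. \]
For the topology of coefficientwise convergence, $R[[x]]$ is compact and $d$ is
continuous, so $dR[[x]]$ is closed in $\Omega$. Hence $\omega\in dR[[x]]$, and
$c\in N$.
\end{pf}

\section{The Mazur-Tate height is the unit root height}

We begin by turning $\ts$ into rigidifications. Let $S$ be one of the complete
local rings $R$, $R[\epsilon]$, $R[[y]]$. Let $b\in\cA'^f(S)$, i.e.\ let $b$ be
a local $R$-algebra homomorphism $R[[y]]\to S$. Pulling back $\cP$ gives an
extension $\cP_b$ of $\cA^0_S$ by $\Gm$. By its formal group we mean its
completion at the origin of the closed fibre.

On this formal group $\ts$ induces a character $\ts_b$, which is the identity on
the formal group of $\Gm$. Hence $d\ts_b/\ts_b$ is an invariant differential
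relative to $S$ which restricts to $dz/z$. A smooth group scheme and its formal
group have the same invariant differentials, since in both cases these are
identified with the cotangent vectors along the unit section. So $\cP_b$ has a
unique rigidification $\xi_b$ such that
\begin{equation}\label{dlog}
 \xi_b=d\ts_b/\ts_b\quad\mbox{on the formal group of }\cP_b.
\end{equation}
After inverting $p$, the pair $(\cP_b,\xi_b)$ defines a point
\[ \eta(b)\in I'(S\otimes_RK) \]
lying over $b$. The construction commutes with local $R$-algebra homomorphisms
between the rings $S$. Since $\ts$ is multiplicative for the second group law,
$\xi_{b+b'}$ is the Baer sum of $\xi_b$ and $\xi_{b'}$. Thus
$\eta(b+b')=\eta(b)+\eta(b')$.

We regard a vector $v\in\Lie\cA'=R^g$ as the point $y=\epsilon v$ of
$\cA'^f(R[\epsilon])$.

\begin{lemma}\label{tangent}
There is a splitting $r$ of the Hodge filtration such that

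{\rm i)} $r(v)=\eta(v)$ for all $v\in\Lie\cA'$,

{\rm ii)} $\gamma_r=\sigma_\lambda$ for every branch $\lambda$ of the logarithm.
\end{lemma}

\begin{pf}
i) The universal point, with $S=R[[y]]$, yields a $K$-morphism
\[ \Spec\,(R[[y]]\otimes_RK)\lra I', \]
from which every $\eta(b)$ arises by substitution for $y$. Affine coordinates on
$I'$ pull back locally to quotients of bounded power series, and bounded power
series converge on $\cA'^f(R)=(\varpi R)^g$. Hence the homomorphism
$\eta:\cA'^f(R)\to I'(K)$ is analytic, and its derivative at $0$ in the
direction $v$ is found by substituting $y=\epsilon v$. Let $r$ be its tangent
map. This is a splitting because $\eta(b)$ lies over $b$.

ii) The analytic homomorphisms $\eta$ and $\eta_r$ have the same tangent map, so
they agree on an open subgroup $H$ of $\cA'^f(R)$. Let $b\in H$. The restriction
of $\sigma_\lambda$ to $P_b(K)$ is a homomorphism extending $\lambda$, and near
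the origin it equals $\lambda\circ\ts_b$. So it is analytic, and by (\ref{dlog})
its differential is $\xi_b$. By b) in section 1, it coincides with $\gamma_r$ on
$P_b(K)$.

The difference $\sigma_\lambda-\gamma_r$ is $K^\times$-invariant, so it descends
to a biadditive map $A(K)\times A'(K)\to K$. This map vanishes on
$A(K)\times H$, and $H$ has finite index in the compact group $A'(K)$. Hence it
is zero.
\end{pf}

\begin{lemma}\label{bounded}
The image of $r$ is contained in $N$.
\end{lemma}

\begin{pf}
It suffices to consider $r(v)$ for $v\in\Lie\cA'$, as these vectors span
$\Lie A'$. Modulo $\epsilon$, the extension $\cP_v$ is the restriction of $\cP$
to $\cA^0\times\{0\}$. The unit section $\overline{s}$ of the second group law
is a homomorphic section of this restriction. Since $\ts$ is multiplicative for
that law, $\ts\circ\overline{s}=1$ on $\cA^f$.

Let $\cU\subset\cA^0$ be an affine open containing the zero section. By
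smoothness, $\overline{s}$ lifts to a section $s$ of $\cP_v$ over
$\cU[\epsilon]$. It maps the origin of the closed fibre to the origin. So
$\ts_v\circ s$ is a well-defined element of $R[\epsilon][[x]]$, congruent to $1$
modulo $\epsilon$:
\[ \ts_v\circ s=1+\epsilon F\qquad\mbox{with }F\in R[[x]]. \]
By (\ref{dlog}), the expansion of $s^*\xi_v$ is
\[ \frac{d(1+\epsilon F)}{1+\epsilon F}=\epsilon\,dF. \]
By Lemma \ref{tangent} i) and (\ref{recipe}), the class $r(v)$ is therefore
represented on $\cU_K$ by a form with expansion $dF$. Hence $r(v)\in N$.
\end{pf}

This gives the theorem of Coleman and of Iovita and Werner.

\begin{theorem}
Let $A$ be an abelian variety with semistable ordinary reduction over a finite
extension $K$ of $\Q_p$, and let $\rho:K^\times\to\Q_p$ be a continuous ramified
homomorphism. Then the Mazur-Tate pairing for $\rho$ equals the pairing defined
by the unit root splitting $r_A$.
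\end{theorem}

\begin{pf}
The image of the splitting $r$ has dimension $g$. By Lemmas \ref{bounded} and
\ref{unbounded} it is all of $N$, and $N=W$ by Proposition \ref{WN}. Hence
$r=r_A$. Write $\rho=\delta\circ\lambda$ as in section 1. The $\rho$-splitting
$\delta\circ\sigma_\lambda$ equals $\rho\circ\ts$ on $\cP^f(R)$, so it is
$\sigma_\rho$. Now Lemma \ref{tangent} ii) gives
\[ \sigma_\rho=\delta\circ\sigma_\lambda=\delta\circ\gamma_{r_A}. \]
Thus both pairings belong to the same $\rho$-splitting.
\end{pf}

\end{document}
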